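# The smallest matrix product ansatz for the six-vertex model, and its extension to the eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bethe eigenvectors of the six-vertex transfer matrix with $n$ vertical lines can be written as traces of matrix products, and the known matrices have dimension $2^n$. We show that on a long ring the smallest possible dimension is, for almost all eigenvectors, exactly a number $d_n$ that depends on neither the Boltzmann weights nor the eigenvector. We prove that $1.51^n\le d_n\le e^{n/2+o(n)}$. The lower bound is exponentially stronger than any that follows from the Schmidt rank. It persists, up to a constant factor, for approximate representations, for which dimension $O(1.63^n)$ suffices. We also formulate the ansatz for the eight-vertex model on an even number $N$ of sites, with matrices of dimension $O(1.285^N)$.

## 1 Introduction

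The Bethe ansatz writes the eigenvectors of an integrable transfer matrix as sums of plane waves. It solved the six-vertex model [1] and, after a change of basis, the eight-vertex model [2,3]. A different description, by products of matrices, arose for the stationary states of exclusion processes [4]. Alcaraz and Lazo [5] showed that such a matrix product ansatz (MPA) also gives the excited states of many integrable chains. Lazo [6] extended it to the transfer matrix of the asymmetric six-vertex model and asked for a formulation for the eight-vertex model.

In [6] the matrices are generators of an abstract algebra. Finite matrices were obtained from the algebraic Bethe ansatz in [7–9], and for general Bethe wave functions in [10,11]. For $n$ particles they all have dimension $2^n$. The usual lower bound comes from entanglement: a trace of $D\times D$ matrices has Schmidt rank at most $D^2$. A Bethe vector has Schmidt rank at most $2^n$ [11], so this argument cannot give more than $D\ge 2^{n/2}$.

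In this paper we show that neither $2^n$ nor $2^{n/2}$ is the true size of the ansatz. Section 2 fixes the notation. Section 3 identifies the smallest dimension with a universal number $d_n$, and section 4 bounds its growth. Section 5 treats approximate representations. Section 6 answers Lazo's question for the Bethe eigenvectors of the eight-vertex model.

## 2 The asymmetric six-vertex model and its eigenvectors

We use the row-to-row transfer matrix of [6], on a ring of $N$ columns, with nonzero weights $a_0,a_1,b_1,b_2,c_1,c_2$. It conserves the number $n$ of vertical lines, whose positions are $1\le x_1<\dots<x_n\le N$. Put
$$s(z,w)=s_0-s_1z+s_2zw,\qquad s_0=a_0b_2,\quad s_1=a_0a_1+b_1b_2-c_1c_2,\quad s_2=a_1b_1 .$$
We call $z_1,\dots,z_n$ *regular* if they are distinct, differ from $0$ and $a_0/b_1$, and satisfy $s(z_i,z_j)\neq0$ for $i\ne j$. The corresponding Bethe vector is
$$\psi=\sum_{\sigma\in S_n}C_\sigma\chi_\sigma,\qquad \chi_\sigma(x)=\prod_{p=1}^n z_{\sigma_p}^{x_p-1},\qquad C_\sigma=\prod_{p<q}f_{\sigma_p\sigma_q},\tag{1}$$
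where $f_{ij}=\operatorname{sgn}(j-i)\,s(z_i,z_j)$. It is known [1,6] that if
$$z_j^N=(-1)^{n-1}\prod_{l\neq j}\frac{s(z_j,z_l)}{s(z_l,z_j)}\qquad(j=1,\dots,n),\tag{2}$$
then $\psi$ satisfies the eigenvalue equation with
$$\Lambda=a_0^N\prod_j\frac{a_0b_2+(c_1c_2-b_1b_2)z_j}{a_0(a_0-b_1z_j)}+b_1^N\prod_j\frac{a_0a_1-c_1c_2-a_1b_1z_j}{b_1(a_0-b_1z_j)}.\tag{3}$$

An *MPA of dimension $D$* for $\psi$ is a triple of complex $D\times D$ matrices $E,A,\Omega$ such that, for all positions,
$$\psi(x)=\operatorname{Tr}\big(E^{x_1-1}AE^{x_2-x_1-1}A\cdots AE^{N-x_n}\Omega\big).\tag{4}$$
No algebraic relations are imposed, and the matrices may depend on $N$. We write $D(\psi)$ for the least such $D$.

For $m\in\mathbb Z^n$ write $z^m=\prod_j z_j^{m_j}$. We call $z$ *nonresonant* if $z^m\ne1$ whenever $0<\sum_j|m_j|\le2^n$.

## 3 The smallest matrix product ansatz for the six-vertex model

Let $e_1,\dots,e_n$ be the unit vectors of $\mathbb Z^n$ and let $\mathbf 1$ be their sum. A *graded system* of dimension $D$ consists of $D\times D$ matrices $X_1,\dots,X_n,\Omega_0$ and a degree $y(v)\in\mathbb Z^n$ for each index $v$, such that

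- $(X_j)_{vw}=0$ unless $y(w)=y(v)+e_j$;
- $(\Omega_0)_{vw}=0$ unless $y(w)=y(v)-\mathbf 1$.

Then $\operatorname{Tr}(X_{j_1}\cdots X_{j_k}\Omega_0)$ vanishes unless each label occurs exactly once. The *trace function* of the system is
$$W(\sigma)=\operatorname{Tr}(X_{\sigma_1}\cdots X_{\sigma_n}\Omega_0).$$
We define $d_n$ as the least dimension of a graded system with $W\equiv1$.

**Theorem 1.**

(a) For all weights, all $N$ and all regular $z$, $D(\psi)\le d_n$.

(b) If moreover $z$ is nonresonant and $N\ge3n\,8^n$, then $D(\psi)=d_n$.

(c) For fixed weights and $n$, as $N\to\infty$, the transfer matrix has $(1-o(1))\binom Nn$ linearly independent eigenvectors with $D(\psi)=d_n$.

**The cases $n=1$ and $n=2$.** The *chain* of $\sigma$ is the sequence of points $y_k(\sigma)=e_{\sigma_1}+\dots+e_{\sigma_k}$, $0\le k\le n$. If $W(\sigma)\neq0$, the set of degrees contains a translate of this chain. Hence $d_1\ge2$. The two chains for $n=2$ are not translates of each other, so $d_2\ge4$.

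Both values are attained by the *cube system*, which has one index for each $y\in\{0,1\}^n$ and all allowed entries equal to $1$. In general this system gives $d_n\le2^n$. Savings for larger $n$ will come from translating different chains differently.

**Inserting the scattering amplitudes.** The following lemma explains why the weights play no role.

**Lemma 1.** For any nonzero numbers $f_{ij}$ ($i\ne j$), the trace function of a graded system can be multiplied by $\prod_{p<q}f_{\sigma_p\sigma_q}$ without changing the dimension.

*Proof.* Let $G_j$ be diagonal with entries $\prod_{i>j}(f_{ij}/f_{ji})^{y_i(v)}$, and set
$$A_j=G_jX_j,\qquad \Omega_1=\Omega_0\,(G_1\cdots G_n)^{-1}\prod_{j<i}f_{ji}.$$
Consider a term of the trace with initial index $v$. When $A_j$ is reached, coordinate $i$ of the degree is $y_i(v)+1$ if $i$ precedes $j$, and $y_i(v)$ otherwise. The dependence on $y(v)$ cancels against $\Omega_1$. The pair $j<i$ therefore contributes $f_{ij}$ if $i$ precedes $j$, and $f_{ji}$ otherwise. ∎

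**The case of general $n$: proof of (a).** Apply Lemma 1 to a graded system and put
$$E=\operatorname{diag}\big(z^{-y(v)}\big),\qquad A=\sum_jA_jE,\qquad\Omega=E^{-N}\Omega_1 .\tag{5}$$
Then $EA_j=z_jA_jE$. Moving every $E$ to the right turns the trace in (4) into
$$\sum_\sigma W(\sigma)\,C_\sigma\,\chi_\sigma(x).\tag{6}$$
For $W\equiv1$ this is $\psi(x)$. ∎

The form (5) is that of [6], but the relations $A_iA_j=(f_{ij}/f_{ji})A_jA_i$ and $A_j^2=0$ are now required only under the trace. The cube system satisfies them as matrix identities. Any matrices that do so, with $A_1\cdots A_nv\ne0$ for some vector $v$, have dimension at least $2^n$. Indeed, the vectors $\prod_{j\in J}A_jv$ are independent: in a linear relation, take a minimal $J$ and multiply by the remaining generators.

**The converse: proof of (b).** Let (4) hold in dimension $D$. We may assume $D\le2^n$, and we construct a graded system of dimension $D$ with $W\equiv1$.

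Let $g_0,\dots,g_n$ be the successive exponents of $E$ in (4). We regard $g_1,\dots,g_n$ as free, with $g_0=N-n-g_1-\dots-g_n$. Then
$$\psi=\sum_\sigma C_\sigma\prod_{p}z_{\sigma_p}^{N-n+p-1}\prod_{q=1}^n(z_{\sigma_1}\cdots z_{\sigma_q})^{-g_q}.\tag{7}$$

Let $P_\mu$ be the projector on the generalized eigenspace of $E$ for $\mu\neq0$, with $P_\mu=0$ if $\mu$ is not an eigenvalue. For $g\ge D$,
$$E^g=\sum_{\mu\ne0}\mu^gP_\mu(g),\qquad P_\mu(g)=\sum_{k<D}\binom gk(E/\mu-1)^kP_\mu .$$
When all the $g_q$ are at least $D$, the trace in (4) therefore equals
$$\sum_{\mu_0,\dots,\mu_n}\mu_0^{N-n}\operatorname{Tr}\big(P_{\mu_0}(g_0)A\cdots AP_{\mu_n}(g_n)\Omega\big)\prod_{q=1}^n(\mu_q/\mu_0)^{g_q}.\tag{8}$$

In each free variable, (8) has at most $D^2$ exponentials, with polynomial coefficients of degree at most $2D-2$. So the difference of (7) and (8) satisfies, in each variable, a linear recurrence with nonzero roots and of order at most
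$$R=(2D-1)D^2+2^n\le2\cdot8^n .$$
The difference vanishes on the box $D\le g_q<D+R$ ($1\le q\le n$), because there $g_0\ge N-nD-nR\ge D$. Hence it vanishes on all of $\mathbb Z^n$, and the polynomial coefficients of each exponential agree.

Define $X_j=\sum_\mu P_\mu AP_{\mu/z_j}$ and $\Omega_0=\Omega E^{N-n}$. Distinct permutations give distinct exponentials in (7). Evaluating the coefficient belonging to $\sigma$ at $g_1=\dots=g_n=0$ gives
$$\operatorname{Tr}(X_{\sigma_1}\cdots X_{\sigma_n}\Omega_0)=(z_1\cdots z_n)^{N-n}\prod_{p<q}f_{\sigma_p\sigma_q}z_{\sigma_q}.\tag{9}$$

It remains to find the degrees. On the nonzero eigenvalues, draw an arrow labelled $j$ from $\mu$ to $\mu/z_j$. Along a simple cycle of the underlying undirected graph, let $m_j$ count the arrows labelled $j$ with signs. Then $z^m=1$ and $\sum|m_j|\le D$, so $m=0$ by nonresonance. There is thus a function $y$ with $y(\mu/z_j)=y(\mu)+e_j$ along every arrow.

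Give degree $y(\mu)$ to a basis of the generalized eigenspace of $\mu$, and any degree to that of $0$. Delete the entries of $\Omega_0$ that do not lower the degree by $\mathbf 1$, which leaves (9) unchanged. Finally, remove the right side of (9) by Lemma 1 and a rescaling. This proves $D\ge d_n$. ∎

**Counting the eigenvectors: proof of (c).** Put $z_j=e^{ik_j}$. In the simplex $0<k_1<\dots<k_n<2\pi$, consider the points where $z$ is regular and nonresonant and all $s(z_j,z_j)\ne0$. They form an open set of full measure. Given $\delta>0$, choose finitely many disjoint closed boxes in this set that fill all but a fraction $\delta$ of it.

These conditions persist on small disjoint convex complex neighbourhoods of the boxes. There the right side of (2) is $e^{i\Theta_j(k)}$, where $\Theta$ is holomorphic and bounded, with bounded derivatives. Let $I\in\mathbb Z^n$ have $2\pi I/N$ in a box. For large $N$ the map $k\mapsto(2\pi I+\Theta(k))/N$ is a contraction of the corresponding neighbourhood. Its fixed point solves (2) and determines $I$.

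We obtain $(1-\delta-o(1))\binom Nn$ distinct sets $\{z_j\}$. By (b) each has $D(\psi)=d_n>1$, and in particular $\psi\ne0$.

To prove independence, consider the weights
$$a_0=1,\quad a_1=s_2,\quad b_1=w,\quad b_2=s_0w,\quad c_1c_2=s_2-s_1w+s_0w^2 .$$
They replace $s$ by $ws$, so they have the same Bethe vectors. By (3),
$$\Lambda=\prod_j\frac{s_0w+(s_2-s_1w)z_j}{1-wz_j}+O(w^N).$$
For $N>2n$, the function $\Lambda(w)$ determines this rational function of degree $n$. At $w=1/z_l$ its numerator is $\prod_j\big(s(z_j,z_l)/z_l\big)\ne0$, so its poles determine $\{z_j\}$. For generic $w$ our vectors thus have distinct eigenvalues. Letting $\delta\to0$ completes the proof. ∎

## 4 The growth of the dimension

**Theorem 2.** For every $n$ we have $d_n\ge1.51^n$. As $n\to\infty$, $d_n\le e^{n/2+o(n)}$.

We write $\mathcal H$ for Shannon entropy, $h$ for differential entropy, and $H(t)=-t\ln t-(1-t)\ln(1-t)$. Note that $\int_0^1H=1/2$.

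**An entropy inequality.** The next proof adapts the transport to a Gaussian variable that Rioul [12] used for the entropy power inequality.

**Lemma 2.** Let $X$ have a bounded, piecewise continuous density of compact support. Let $U$ be independent of $X$ and uniform on $(0,1)$. Then
$$h(X+U)\ge\kappa\,h(X)+0.413,\qquad \kappa=\tfrac{20}{99}\ln10=0.4651\ldots$$

*Proof.* Let $\omega(u)=\ln\frac u{1-u}$, so that $\omega(U)$ has variance $v=\pi^2/3$. Let $\phi$ be the nondecreasing map for which $G=\phi(X)$ is a centred Gaussian of variance $v(1-\kappa)/\kappa$. Then $\mathbb E\ln\phi'(X)=h(G)-h(X)$.

Put $V=\phi(X)-\omega(U)$. The map $(X,U)\mapsto(X+U,V)$ is injective, and its Jacobian has modulus $\phi'+\omega'$. Hence
$$h(X+U)+h(V)\ge h(X)+\mathbb E\ln\big(\phi'(X)+\omega'(U)\big).\tag{10}$$

Let $\gamma=10/81$ and
$$\rho(u)=\frac{\gamma\omega'(u)}{1+\gamma\omega'(u)}=\frac{\gamma}{(u+\frac19)(\frac{10}9-u)},$$
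so that $\int_0^1\rho=\kappa$. By concavity of the logarithm,
$$\ln(\phi'+\omega')\ge(1-\rho)\ln\frac{\phi'}{1-\rho}+\rho\ln\frac{\omega'}\rho=(1-\rho)\ln\phi'+\ln(1+\gamma\omega')-\rho\ln\gamma .$$
Direct integration gives $\int_0^1\ln(1+\gamma\omega')=\frac{20}9\ln10-2\ln9$. Since $X$ and $U$ are independent, (10) yields
$$h(X+U)\ge\kappa h(X)+(1-\kappa)h(G)-h(V)+\tfrac{20}9\ln10-2\ln9-\kappa\ln\gamma .$$

The variance of $V$ is $v/\kappa$, so $h(V)\le\frac12\ln(2\pi ev/\kappa)$. Therefore
$$(1-\kappa)h(G)-h(V)\ge-\tfrac\kappa2\ln(2\pi ev)-\tfrac12H(\kappa).$$
It follows that $h(X+U)-\kappa h(X)$ is at least
$$\Big(\tfrac{20}9\ln10-2\ln9\Big)+\kappa\Big(\ln\tfrac{81}{10}-\tfrac12\ln\tfrac{2\pi^3e}3\Big)-\tfrac12H(\kappa)>0.72240+0.03605-0.34537>0.413 .\qquad∎$$

**The lower bound.** We need a Kakeya-type estimate for chains. Encoding a chain by uniform random times is also the starting point of [13], which treats chains without translations.

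**Lemma 3.** If $\Gamma\subset\mathbb Z^n$ contains a translate of the chain of $\sigma$ for a fraction $\vartheta$ of all permutations $\sigma$, then $|\Gamma|\ge\sqrt\vartheta\;1.51^n$.

*Proof.* Assume $\vartheta>0$, and choose a translation vector $c(\sigma)$ for each of these permutations. Let $u$ be uniform on the union of the corresponding simplices $0<u_{\sigma_1}<\dots<u_{\sigma_n}<1$, and put $Z=c(\sigma)+\mathbf 1-u$. The translated simplices are disjoint, because $Z$ modulo $\mathbb Z^n$ determines $u$. Hence $h(Z)=\ln\vartheta$.

For $0<t<1$, the number $\lfloor Z_j+t\rfloor$ equals $c_j(\sigma)+1$ if $u_j\le t$, and $c_j(\sigma)$ otherwise. The vector of these numbers therefore lies in $\Gamma$. By the chain rule, and since conditioning reduces entropy,
$$\ln|\Gamma|\ge\sum_j\mathcal H\big(\lfloor Z_j+t\rfloor\,\big|\,Z_1,\dots,Z_{j-1}\big).\tag{11}$$

For a real variable $X$, the probability that $\lfloor X+t\rfloor=m$ is the density of $X+U$ at $m+1-t$. This gives the dithering identity (cf. [14])
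$$\int_0^1\mathcal H(\lfloor X+t\rfloor)\,dt=h(X+U).$$
Integrate (11) over $t$ and apply Lemma 2 to each conditional density, which is piecewise polynomial. We get
$$\ln|\Gamma|\ge\kappa\sum_jh(Z_j\mid Z_1,\dots,Z_{j-1})+0.413\,n=\kappa\ln\vartheta+0.413\,n .$$
The claim follows from $\kappa<1/2$ and $\ln1.51<0.413$. ∎

Taking for $\Gamma$ the set of degrees of a system with $W\equiv1$ gives $d_n\ge1.51^n$.

**Anchored chains.** Cut the positions $1,\dots,n$ of a permutation into $K\ge2$ consecutive slots of equal length, numbered modulo $K$. Divide the labels into groups of equal size $m$. A *class* is the set of permutations having prescribed numbers $\nu_{ir}$ of labels of group $i$ in slot $r$.

Give each group an *anchor* $\alpha_i\in\{0,\dots,K-1\}$. Let $F_{ir}$ be the fraction of group $i$ that lies in the slots $\alpha_i+1,\dots,r$, read cyclically, with $F_{ir}=0$ for $r\equiv\alpha_i$.

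**Lemma 4.** The indicator function of a class is the trace function of a graded system of dimension at most
$$(n+1)\,e^{nH(1/K)}\max_r\exp\Big(m\sum_iH(F_{ir})\Big).$$

*Proof.* Translate the chain of each $\sigma$ in the class so that, for every $i$, the coordinates of group $i$ vanish at step $\alpha_in/K$. Take as indices the pairs $(k,y)$ for which $y$ is the $k$th point of one of these translates, and give $(k,y)$ the degree $y$. Let $X_j$ have entry $1$ from $(k,y)$ to $(k+1,y+e_j)$, and let $\Omega_0$ have entry $1$ from $(n,y)$ to $(0,y-\mathbf 1)$, whenever both pairs are indices. All other entries are zero.

Now let $\sigma$ be any permutation. A nonzero term of $W(\sigma)$ follows a translate of its chain. The vanishing at the anchors fixes the translation, so there is at most one term. The sum of the coordinates of group $i$ increases by $\nu_{ir}$ across slot $r$, so a term exists only if $\sigma$ is in the class. In that case it exists by construction.

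At $k=rn/K$, the restriction of $y$ to group $i$ is, with a prescribed sign, the indicator of a subset of prescribed size $mF_{ir}$ or $m(1-F_{ir})$. There are at most $e^{mH(F_{ir})}$ such subsets. At any other $k$, the point differs from a point at the preceding slot boundary by the indicator of a set of size less than $n/K$. There are at most $e^{nH(1/K)}$ such sets. ∎

**The upper bound.** Take $n=K^4$, with $K^2$ groups of size $m=K^2$. The permutations fall into at most $(m+1)^{K^3}=e^{o(n)}$ nonempty classes.

Fix a class and choose the anchors independently and uniformly. The fraction of a group lying in $d$ given slots, averaged over the groups, is $d/K$. By concavity of $H$, for each $r$,
$$\mathbb E\Big[m\sum_iH(F_{ir})\Big]\le\frac nK\sum_{d=0}^{K-1}H(d/K)\le\frac n2 .$$
The random variable in brackets is a sum of $K^2$ independent terms in $[0,K^2]$, so its variance is less than $K^6$. By Chebyshev's inequality it exceeds $n/2+K^{7/2}$ with probability less than $1/K$. Some choice of anchors therefore avoids this event for all $K$ values of $r$.

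The direct sum over all classes of the systems of Lemma 4 has $W\equiv1$ and dimension $e^{n/2+o(n)}$. Tensor products show that $d_{n+n'}\le d_nd_{n'}$, so $d_n^{1/n}$ converges and the bound extends to all $n$. This completes the proof of Theorem 2. ∎

Some condition on $N$ is necessary in Theorem 1(b). If $s_1=0$, then $\psi(x)$ is proportional to $\det(z_j^{x_p})$. For even $n$, take Clifford generators $\gamma_j$ of dimension $2^{n/2}$ and
$$E=1\otimes\sum_x|x-1\rangle\langle x|,\qquad A=\sum_{x,j}z_j^x\,\gamma_j\otimes|x-1\rangle\langle x|,\qquad\Omega\propto\gamma_n\cdots\gamma_1\otimes|N\rangle\langle0| .$$
This is an MPA of dimension $(N+1)2^{n/2}$. For these weights $D(\psi)=d_n$ can hold only on exponentially long rings.

## 5 Approximate matrix products

The lower bound does not depend on exactness, while allowing a small error lowers the upper bound below $e^{n/2}$.

**Theorem 3.**

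(a) There is an absolute constant $C$ with the following property. For $0<\varepsilon<1$ and every regular $z$, some MPA of dimension at most $C\varepsilon^{-2}1.63^n$ reproduces (1) with each of the $n!$ coefficients $C_\sigma$ correct to relative error $\varepsilon$.

(b) Let the weights be real, with $a_0b_2=a_1b_1$. Let $\psi_N$, $N\to\infty$, be Bethe vectors whose $z_j$ have modulus one and tend to a regular nonresonant limit. Then the vectors of (a) approximate $\psi_N$ with relative error $\varepsilon+o(1)$ in norm. Conversely, suppose that nonzero vectors $\varphi_N$ with an MPA of dimension $D$ satisfy $|\langle\psi_N,\varphi_N\rangle|\ge\delta\|\psi_N\|\|\varphi_N\|$. Then $D\ge\delta\,1.51^n$.

**The construction.** We cover the permutations almost evenly by random relabellings of one class. Covers by relabelled set systems are used in [13,15] for time–space tradeoffs.

It suffices to treat $n=2K^4$. Surplus labels can be removed by absorbing their matrices into $\Omega_0$, and consecutive values of $2K^4$ have ratio tending to $1$. Let
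$$F(t)=\tfrac12(t+3t^2-2t^3),\qquad \pi_d=F(d/K)-F((d-1)/K)\quad(1\le d\le K).$$
Use $K$ groups of size $m=2K^3$, the anchors $\alpha_i=i$, and the integers $\nu_{i,i+d}=m\pi_d$. Lemma 4 gives dimension at most $\exp\big(n\int_0^1H(F)+o(n)\big)$.

If the groups are chosen uniformly at random, every $\sigma$ belongs to this class with the same probability
$$P=\frac{(m!)^K}{n!}\left(\frac{m!}{\prod_d(m\pi_d)!}\right)^K=\exp\Big(-n\int_0^1F'\ln F'+o(n)\Big).$$
Make $J=\lceil3\ln(4\,n!)/(\varepsilon^2P)\rceil$ independent choices. By the Chernoff bound, the number of these classes containing a given $\sigma$ differs from $JP$ by more than $\varepsilon JP$ with probability at most $1/(2\,n!)$. Some outcome therefore works for every $\sigma$. The direct sum, with $\Omega_0$ divided by $JP$, then has $|W-1|\le\varepsilon$.

It remains to estimate the two integrals. By concavity,
$$\int_0^1H(F)\le\frac12+\int_0^1H'(t)\,(F(t)-t)\,dt=\frac12-\frac1{24}.$$
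The function $\xi=F'-1$ has first four moments $0,\ \frac1{20},\ -\frac1{140},\ \frac3{560}$. Since $(1+\xi)\ln(1+\xi)\le\xi+\xi^2/2-\xi^3/6+\xi^4/3$,
$$\int_0^1F'\ln F'\le\frac1{40}+\frac1{840}+\frac1{560}.$$
The two bounds add up to less than $0.487<\ln1.63$. Together with (6) this proves (a).

**The overlap.** Under the hypotheses of (b) we have $|s(z_i,z_j)|=|s(z_j,z_i)|$, so all $|C_\sigma|$ are equal. In the variables of (7), $\chi_\sigma$ is proportional to $\prod_{q=0}^n\zeta_q^{g_q}$, where $\zeta_0=1$ and $\zeta_q=(z_{\sigma_1}\cdots z_{\sigma_q})^{-1}$. Summing a geometric series in one variable shows that distinct normalized plane waves have scalar product $O(1/N)$. This gives the first assertion of (b).

For the converse assume $D\le2^n$, and list the $D$ eigenvalues of $E$. Pass to a subsequence along which each eigenvalue is always zero or never zero, and all ratios of nonzero eigenvalues converge in $\mathbb C\cup\{\infty\}$. Draw an arrow labelled $j$ from $\mu$ to $\mu'$ if $z_j\mu'/\mu\to1$. As in section 3, nonresonance provides degrees in $\mathbb Z^n$.

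Call $\sigma$ *present* if some path of arrows reads $\sigma_1,\dots,\sigma_n$. If a fraction $\vartheta$ of the permutations is present, Lemma 3 gives $D\ge\sqrt\vartheta\,1.51^n$. We claim that for every other $\sigma$,
$$|\langle\chi_\sigma,\varphi_N\rangle|=O(N^{-1/2})\,\|\chi_\sigma\|\|\varphi_N\|.\tag{12}$$
By the near orthogonality of the plane waves, (12) implies $\delta\le\sqrt\vartheta$, which proves (b).

To prove (12), regard $\varphi_N(g)=\operatorname{Tr}(E^{g_0}A\cdots AE^{g_n}\Omega)$ as a function of $n+1$ free nonnegative integers, and let $S_q$ increase $g_q$ by one. Decompose $\varphi_N$ according to the eigenvalues $\mu_0,\dots,\mu_n$ in the successive factors. A term with $\mu_q=0$ is annihilated by $S_q^D$. Any other term is annihilated, for each $q\ge1$, by
$$\left(\frac{\mu_{q-1}S_q-\mu_qS_{q-1}}{|\mu_{q-1}|+|\mu_q|}\right)^{2D}.$$
Since $\sigma$ is not present, for each sequence of eigenvalues some $q$ keeps this expression bounded away from zero at $S=\zeta$.

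Multiplying these operators and normalizing gives a homogeneous polynomial $Q(S)=\sum_mQ_mS^m$ with $Q(S)\varphi_N=0$ and $Q(\zeta)=1$. Its degree $\ell$ and its coefficients are bounded independently of $N$. Thus
$$0=\sum_mQ_m\zeta^m\sum_{|g|=N-n-\ell}\overline{\zeta^{\,g+m}}\;\varphi_N(g+m).$$
Up to a common phase, each inner sum is $\langle\chi_\sigma,\varphi_N\rangle$ with some configurations omitted. All omitted configurations have a gap shorter than $\ell$, so they form a fraction $O(1/N)$ of the total. The Cauchy–Schwarz inequality gives (12). ∎

## 6 The matrix product ansatz for the eight-vertex model

Without a bound on the dimension an MPA says nothing, since every vector has one. Three $D\times D$ matrices have $3D^2$ entries, so a generic vector of $(\mathbb C^2)^{\otimes N}$ needs $D\ge2^{N/2}/\sqrt3$. We show that Baxter's eigenvectors need exponentially less.

**The eigenvectors.** We use the form given by Felder and Varchenko [16], specialized to $N=2n$ sites with a common inhomogeneity $\xi$. Let $\eta$ be the crossing parameter and $\theta$ the odd Jacobi theta function of modulus $\tau$. Let $\theta_0,\theta_1$ be Jacobi's functions $\Theta,\mathrm H$ of modulus $2\tau$. Put
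$$f_{ij}=\frac{\theta(t_i-t_j-2\eta)}{\theta(t_i-t_j)},\qquad z_j=\frac{\theta(t_j-\xi-2\eta)}{\theta(t_j-\xi)},$$
and assume that these numbers are finite and nonzero. For $\epsilon=\pm1$ let
$$v_\epsilon(\lambda)=\frac{\epsilon}{\theta(\lambda)}\Big(\theta_0(\epsilon\xi-\lambda+\tfrac12),\ -\theta_1(\epsilon\xi-\lambda+\tfrac12)\Big)\in\mathbb C^2 .$$

Given $x_1<\dots<x_n$, set $\epsilon_l=-1$ at these sites and $\epsilon_l=1$ elsewhere, and let $h_l=\sum_{k>l}\epsilon_k$. Define
$$\Phi(\lambda)=\sum_x\sum_\sigma\prod_{p<q}f_{\sigma_p\sigma_q}\prod_pz_{\sigma_p}^{x_p-1}\,\theta(\lambda+t_{\sigma_p}-\xi-2\eta h_{x_p})\ \bigotimes_{l=1}^Nv_{\epsilon_l}(\lambda-2\eta h_l).\tag{13}$$

The result of [16] is the following. Suppose that $z_i^N\prod_{j\ne i}f_{ji}/f_{ij}=e^{4\eta c}$ for all $i$. Apply to $e^{c\lambda}\Phi(\lambda)$, componentwise, a linear functional invariant under $\lambda\to\lambda+2\eta$. The resulting vector $\Psi$ satisfies the eigenvalue equation of the periodic eight-vertex transfer matrix. For $c\in\pi i\mathbb Z$ one may use a finite sum when $\eta$ is rational, and an integral over a period when $\eta$ is real.

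**Theorem 4.** Every such eigenvector has components
$$\Psi^{\beta_1\dots\beta_N}=\operatorname{Tr}\big(M^{\beta_1}\cdots M^{\beta_N}\hat\Omega\big),\qquad\beta_l\in\{1,2\},$$
with matrices of dimension at most $4N(N+1)^2d_{N/2}$. This is at most $e^{N/4+o(N)}=O(1.285^N)$.

**The matrices for fixed $\lambda$.** Take $E,A_j,\Omega$ of dimension $d_n$ from (5), with the present $f_{ij}$ and $z_j$. On a space with basis $|h\rangle$, $-n\le h\le n$, define
$$U^\beta=\sum_hv_+^\beta(\lambda-2\eta h)\,|h+1\rangle\langle h|,$$
$$U_j^\beta=\sum_hv_-^\beta(\lambda-2\eta h)\,\theta(\lambda+t_j-\xi-2\eta h)\,|h-1\rangle\langle h|,$$
omitting terms outside the range of $h$. Set
$$M^\beta=E\otimes U^\beta+\sum_jA_jE\otimes U_j^\beta,\qquad\hat\Omega=\Omega\otimes|0\rangle\langle0| .\tag{14}$$

Expand the trace. As in (6), the first tensor factor keeps only the terms in which each $A_j$ occurs once, and it supplies the factors $f$ and $z$ of (13). The second factor follows the heights $h_{l-1}=h_l+\epsilon_l$, with $h_0=h_N=0$, and supplies the remaining factors. So (14) represents $\Phi(\lambda)$ in dimension $(N+1)d_n$.

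**Eliminating $\lambda$.** Any linear form that annihilates all values $\Phi(\lambda)$ also annihilates $\Psi$. Hence $\Psi$ lies in their span, and we bound the dimension of this span.

Multiply $\Phi$ by $\prod_{|h|\le n}\theta(\lambda-2\eta h)^N$. Each term of each component becomes a constant times a product of $N^2+n$ translates of $\theta$ and $N$ translates of $\theta_0$ or $\theta_1$. These functions are entire, have period $2$, and satisfy
$$\theta(u+2\tau)=e^{-4\pi i(u+\tau)}\theta(u),\qquad\theta_{0,1}(u+2\tau)=-e^{-2\pi i(u+\tau)}\theta_{0,1}(u).$$
Under $\lambda\to\lambda+2\tau$ each term is therefore multiplied by a constant times $e^{-4\pi iN(N+1)\lambda}$. The constant depends on the term only through $\sum_l\epsilon_l=0$ and
$$\sum_lh_l-2\sum_ph_{x_p}=\sum_{l<k}\epsilon_l\epsilon_k=-N/2 .$$
It is thus the same for all terms.

An entire function of period $2$ with this multiplier is determined by $4N(N+1)$ consecutive coefficients of its expansion in powers of $e^{\pi i\lambda}$. The span of the values of $\Phi$ therefore has dimension at most $4N(N+1)$, and $\Psi=\sum_iw_i\Phi(\lambda_i)$ with at most that many terms. Take the direct sum of the matrices (14) at the points $\lambda_i$, and absorb the $w_i$ into $\hat\Omega$. With Theorem 2 this proves Theorem 4. ∎

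## 7 Conclusion

We have shown that the smallest MPA for the asymmetric six-vertex model has the same dimension $d_n$ for all nonzero weights and almost all eigenvectors on a long ring. This dimension is exponentially smaller than that of the representations in [7–11] and exponentially larger than the entanglement bound. The same matrices, coupled to a height variable, give the eight-vertex ansatz asked for in [6].

Two questions remain. We have located $\lim d_n^{1/n}$ only between $1.51$ and $\sqrt e=1.648\ldots$, and its value is open. Our results also concern regular Bethe roots, so singular solutions and the eight-vertex model on an odd number of sites are still to be treated.
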